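\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\depth}{\operatorname{depth}}
\begin{document}

\begin{center}
{\Large \bf Thickenings of generalised discriminants\\[1ex] and local cohomology of Jack ideals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.7cm}

{\small {\bf Abstract.} For irrational values of the parameter, the local cohomology is computed for every proper closed subscheme of the Macdonald variety which is preserved by the quantum Calogero-Moser-Sutherland (CMS) integrals. The answer is a sum, without cancellations, over two finite families of possibly infinite Young diagrams. It gives the depth of all these schemes and a classification of the Cohen-Macaulay ones. The starting point is a resolution of the algebra $\Lambda_{n,m,\theta}$ which is exact for the special values of the parameter as well. A finite system of equations for the generalised discriminants is derived.}

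\section{Introduction}

Our aim is to describe the homological structure of all the subschemes to which the CMS problem with infinitely many particles can be restricted.

Let $\Lambda$ be the algebra of symmetric functions over $\C$ and let $P_\lambda$ be the Jack functions with parameter $\theta=1/\alpha$. Sergeev and Veselov \cite{SV2} proved that, unless $\theta$ is a nonpositive rational, the ideals preserved by the quantum CMS integrals are exactly
$$
I_\Omega=\operatorname{Span}(P_\lambda,\ \lambda\in\Omega).
$$
Here $\Omega$ is a {\it filter}, a set of Young diagrams closed under adding boxes. If $\Omega$ is generated by the rectangle with $n+1$ rows and $m+1$ columns, then $\Lambda_\Omega=\Lambda/I_\Omega$ is the algebra $\Lambda_{n,m,\theta}$ of functions on a {\it generalised discriminant}, the variety which carries the deformed CMS operator. They showed that one arbitrary diagram gives a union of such varieties and that two rectangles produce nilpotents. They left the case of a general filter as an open problem. They also asked for the Poincar\'e series of $\Lambda_{n,m,\theta}$ at the special values of $\theta$, and for the relations between its generators.

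The homological results in the literature concern one rectangle. Brookner, Corwin, Etingof and Sam \cite{BCES} proved that the algebra of deformed Newton sums is Cohen-Macaulay outside an undetermined finite set of parameters. Their proof rests on the representation theory of Cherednik algebras \cite{EGL}. Etingof and Rains \cite{ER} extended this to generic Macdonald parameters.

We treat all filters and all $\theta\notin\mathbb Q$. To a filter we attach two finite families of possibly infinite diagrams, called {\it ends} and {\it forks}. Each such diagram $D$ has a dimension $d(D)$, the total number of its infinite rows and columns, and defines an explicit Cohen-Macaulay module $N_D$ of that dimension. The main result, Theorem 3, says that up to a finite filtration
$$
H^i_{\mathfrak m}(\Lambda_\Omega)=\bigoplus_{\substack{D\ \mathrm{end}\\ d(D)=i}}H^i_{\mathfrak m}(N_D)\ \oplus
\bigoplus_{\substack{D\ \mathrm{fork}\\ d(D)=i-1}}H^{i-1}_{\mathfrak m}(N_D).
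$$
This plays the role which Hochster's formula plays for Stanley-Reisner rings. It gives the depth of $\Lambda_\Omega$, and shows that $\Lambda_\Omega$ is Cohen-Macaulay as soon as it satisfies Serre's condition $S_2$. For two rectangles the ideal turns out to be primary with Cohen-Macaulay quotient, which strengthens the conjecture of \cite{SV2} about its radical.

The closest analogues are Raicu's theorems \cite{R1,R2} on symmetric monomial ideals and on the invariant ideals of De Concini, Eisenbud and Procesi \cite{DEP}. The idea of filtering by modules in which a part of the diagram is frozen comes from there. In those problems only the rows can grow indefinitely. Here the columns can grow too, and the forks record the interaction between the two directions.

Let us also say what is not done. For negative rational $\theta$ we treat only the algebra $\Lambda_{n,m,\theta}$, and our system of relations is finite but not minimal. The conjectures of Stanley \cite{St} on products of Jack polynomials, one of which is discussed in \cite{SV2}, are neither used nor proved.

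Section 2 collects the known facts we need. In section 3 we construct a resolution of $\Lambda_{n,m,\theta}$ for arbitrary $\theta\neq0$. Section 4 deals with the primary thickenings of the generalised discriminants. The main theorem is proved in section 5 and applied in section 6. Section 7 concerns the equations, and section 8 lists what remains open.

\section{Jack polynomials, filters and local cohomology}

Except in section 3 we assume that $\theta\in\C\setminus\mathbb Q$. Young diagrams are subsets of $\mathbb N^2$, $\mathbb N=\{1,2,\dots\}$, with the box $(i,j)$ lying in row $i$ and column $j$. The set of all Young diagrams is $\cP$, and $\lambda'$ is the conjugate of $\lambda$. Filters are assumed to be nonempty and different from $\cP$. We put $(t)_k=(1-t)\cdots(1-t^k)$ and write $h(M,t)$ for the Poincar\'e series of a graded space $M$.

For a box $(i,j)\in\lambda$ let
$$
b_\lambda(i,j)=\frac{\lambda_i-j+\theta(\lambda'_j-i+1)}{\lambda_i-j+1+\theta(\lambda'_j-i)}.
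$$
This number is finite and nonzero. The {\it Pieri formula} \cite[VI.6 and VI.10]{Ma} reads
\begin{equation}\label{pieri}
e_rP_\mu=\sum_\lambda\psi_{\lambda/\mu}P_\lambda,\qquad
\psi_{\lambda/\mu}=\prod_s\frac{b_\lambda(s)}{b_\mu(s)}.
\end{equation}
The sum is over $\lambda$ such that $\lambda/\mu$ is a vertical strip of $r$ boxes. The product is over the boxes $s\in\mu$ whose column meets $\lambda/\mu$ and whose row does not.

Call $C\subset\cP$ {\it convex} if $\lambda\subset\mu\subset\nu$ and $\lambda,\nu\in C$ imply $\mu\in C$. Denote by $M(C)$ the space with basis $P_\lambda$, $\lambda\in C$, on which $\Lambda$ acts by multiplying and discarding the terms outside $C$. By (\ref{pieri}) this is a subquotient of the module $\Lambda$. A subset of $C$ which is upward closed in $C$ spans a submodule. In particular $\Lambda_\Omega=M(\cP\setminus\Omega)$.

The algebra $\Lambda_{n,m,\theta}$ consists of the polynomials $f(x_1,\dots,x_n;y_1,\dots,y_m)$ which are symmetric in each group of variables and satisfy
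\begin{equation}\label{quasi}
\Big(\frac{\partial}{\partial x_i}+\theta\frac{\partial}{\partial y_j}\Big)f=0\quad\text{for } x_i=y_j .
\end{equation}
Let $H_{n,m}=\{\lambda:\lambda_{n+1}\le m\}$. We use the following two results.

\begin{enumerate}
\item[(A)] (\cite{SV1}, \cite[Theorem 2]{SV2}.) The substitution $p_r\mapsto\sum x_i^r-\theta^{-1}\sum y_j^r$ induces an isomorphism $M(H_{n,m})\cong\Lambda_{n,m,\theta}$. Thus $\fp_{n,m}=\operatorname{Span}(P_\lambda,\ \lambda\notin H_{n,m})$ is a prime ideal.
\item[(B)] (Regev, see \cite[Lemma 7]{SV2}.) Every filter has finitely many minimal elements.
\end{enumerate}

Sorting the diagrams of $H_{n,m}$ by the number of columns longer than $n$, we find their generating function
\begin{equation}\label{hnm}
h_{n,m}(t)=\frac1{(t)_n}\sum_{i=0}^m\frac{t^{i(n+1)}}{(t)_i}.
\end{equation}

{\bf Lemma 1.} {\it The coefficient of $p_{|\lambda|}$ in $P_\lambda$ is nonzero for $\lambda\ne\emptyset$. Hence $\Lambda_\Omega$ is generated by $p_1,\dots,p_{s-1}$, where $s$ is the least weight of a diagram in $\Omega$.}

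{\bf Proof.} By \cite[VI (10.20)]{Ma}, putting all $p_r$ equal to $\xi$ sends $P_\lambda$ to a nonzero multiple of $\prod_{(i,j)\in\lambda}(\theta\xi+j-1-\theta(i-1))$. This has a simple zero at $\xi=0$, which is the first claim. For the second, note that $\Omega$ contains a diagram of every weight $r\ge s$. $\square$

\smallskip

For a finitely generated graded module $M$ over one of the algebras $\Lambda_\Omega$, we write $H^i(M)=H^i_{\mathfrak m}(M)$ for its local cohomology at the ideal of elements of positive degree \cite[Chapter 3]{BH}. It does not depend on the choice of $\Omega$. We say that $M$ is {\it CM of dimension $d$} if $H^i(M)=0$ for $i\ne d$. Such modules are closed under extensions, and $H^d$ is exact on their short exact sequences.

A nonzero module of this kind has $H^d(M)\neq0$ and is free of finite rank over a graded polynomial algebra in $d$ variables. Therefore $h(H^d(M),t)$ is the expansion of the rational function $(-1)^dh(M,t)$ in powers of $t^{-1}$.

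\section{A resolution of the algebra $\Lambda_{n,m,\theta}$}

In this section $\theta$ is an arbitrary nonzero complex number. We pass to the dual space in the manner of Feigin and Stoyanovsky \cite{FS}. Let $X(u)=\sum_{i\ge0}X_iu^i$ and $Y(u)=\sum_{j\ge0}Y_ju^j$ have indeterminate coefficients, and put
$$
X'(u)Y(u)+\theta X(u)Y'(u)=\sum_{r\ge1}W_ru^{r-1},\qquad W_r=\sum_{i+j=r}(i+\theta j)X_iY_j .
$$
For $\theta=-1/k$ this is Hilbert's covariant detecting $k$-th powers, which also underlies the complexes of Raicu, Sam, Weyman and Yang \cite{RSWY}. The stratification by orders of vanishing in the next proof is a standard device in the theory of jet schemes.

\smallskip

{\bf Lemma 2.} {\it The sequence $W_1,\dots,W_N$ is regular in $\C[X_0,\dots,X_N,Y_0,\dots,Y_N]$.}

{\bf Proof.} The $W_r$ are homogeneous, so it suffices to show that their common zero set has codimension at least $N$. Let $i$ and $j$ be the indices of the first nonzero coordinates $X_i$ and $Y_j$, taking the value $N+1$ if there is none. The stratum with given $i,j$ has codimension $i+j$, so we may assume that $i+j<N$.

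If $i+\theta j\neq0$, then $i+j\ge1$ and $W_{i+j}=(i+\theta j)X_iY_j$ has no zeros on the stratum. If $i+\theta j=0$, then on the stratum, for $1\le k\le N-i-j$,
$$
W_{i+j+k}=kY_jX_{i+k}+(\text{a polynomial in }X_i,\dots,X_{i+k-1}\text{ and the }Y_l).
$$
These equations determine $X_{i+1},\dots,X_{N-j}$ one after another. So the zero set meets this stratum in a set of codimension $(i+j)+(N-i-j)=N$ in the whole space. $\square$

\smallskip

For $0\le k\le\min(n,m)$ let $E^k$ be the space of polynomials in $x_1,\dots,x_{n-k}$, $y_1,\dots,y_{m-k}$, $z_1,\dots,z_k$ which are symmetric in $x$, symmetric in $y$ and skew-symmetric in $z$. We grade $E^k$ by the usual degree plus $k$. Define $\delta:E^k\to E^{k+1}$ by
$$
(\delta f)(x;y;z_0,\dots,z_k)=\sum_{a=0}^k(-1)^a\Big(\frac{\partial}{\partial u}+\theta\frac{\partial}{\partial v}\Big)
f(x,u;\,y,v;\,z_0,\dots,\widehat{z_a},\dots,z_k)\Big|_{u=v=z_a}.
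$$
Let $g\in\Lambda_{n,m,\theta}$ act on $E^k$ as multiplication by $g(x,z;y,z)$. By (\ref{quasi}) and the Leibniz rule this action commutes with $\delta$.

\smallskip

{\bf Theorem 1.} {\it For every $\theta\neq0$ the sequence of graded $\Lambda_{n,m,\theta}$-modules
\begin{equation}\label{res}
0\to\Lambda_{n,m,\theta}\to E^0\to E^1\to\dots\to E^{\min(n,m)}\to0
\end{equation}
is exact, and the Poincar\'e series of $\Lambda_{n,m,\theta}$ is $h_{n,m}(t)$. If $\theta\neq j/i$ for $1\le i\le n$, $1\le j\le m$, then $\Lambda_{n,m,\theta}$ is Cohen-Macaulay. More precisely, it is then free of finite rank over the polynomial algebra generated by the images of $p_1,\dots,p_{n+m}$.}

{\bf Proof.} Adjoin to $\C[X_i,Y_j]$ anticommuting variables $Z_1,Z_2,\dots$ and form the Koszul complex with $dZ_r=W_r$. Give $X_i$, $Y_j$, $Z_r$ the degrees $(1,0,i)$, $(0,1,j)$, $(1,1,r)$. The differential preserves this grading, and the component of degree $(n,m,N)$ involves only variables with indices at most $N$. By Lemma 2 the homology vanishes in positive homological degrees.

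Consider the part with first two degrees $(n,m)$ and homological degree $k$, and put $Z(u)=\sum Z_ru^{r-1}$. Its graded dual is identified with $E^k$ by sending a functional $\ell$ to
$$
\ell\big(X(x_1)\cdots X(x_{n-k})\,Y(y_1)\cdots Y(y_{m-k})\,Z(z_1)\cdots Z(z_k)\big).
$$
Since $dZ(z)=(\partial_u+\theta\partial_v)X(u)Y(v)|_{u=v=z}$, the transpose of $d$ is $\delta$. The kernel of $\delta$ on $E^0$ is $\Lambda_{n,m,\theta}$ by definition. This proves that (\ref{res}) is exact. In particular the Poincar\'e series does not depend on $\theta$, and by (A) it equals $h_{n,m}(t)$.

Now let $\theta$ avoid the listed values. At a common zero of the images of $p_1,\dots,p_{n+m}$, let $v_1,\dots,v_q$ be the distinct nonzero values of the coordinates. Then $\sum_ac_av_a^r=0$ for $1\le r\le n+m$, where each $c_a$ has the form $i-j/\theta$ and is nonzero. The Vandermonde determinant forces $q=0$.

Hence $\C[x,y]$ is finite over $B=\C[p_1,\dots,p_{n+m}]$, and so are all the terms of (\ref{res}). The space $E^k$ is free of rank one over the polynomials symmetric in each of $x,y,z$. It therefore has depth $n+m-k$ over $B$. Let $F^k$ be the kernel of $\delta$ on $E^k$. The exact sequences $0\to F^k\to E^k\to F^{k+1}\to0$ give $\depth F^k\ge n+m-k$ by descending induction on $k$. Thus $F^0=\Lambda_{n,m,\theta}$ has depth $n+m$ and is free over $B$. $\square$

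\smallskip

{\bf Remark 1.} At the excluded values $\Lambda_{n,m,\theta}$ is not finitely generated \cite{SV1}, so the condition on $\theta$ is sharp. For negative rational $\theta$ the deformed Newton sums may generate a proper subalgebra, and this subalgebra need not be Cohen-Macaulay \cite{BCES}.

\section{Thick hooks}

By a {\it thick hook} we mean a proper subset $D\subset\mathbb N^2$ which contains, together with $(i,j)$, all $(i',j')$ with $i'\le i$ and $j'\le j$. It has a finite number $n$ of infinite rows and a finite number $m$ of infinite columns. What is left is a Young diagram $\kappa$ translated by $(n,m)$. We write $D=\langle n,m,\kappa\rangle$, call $(n,m)$ the {\it type} of $D$ and put $d(D)=n+m$. An intersection of thick hooks of types $(n_i,m_i)$ has type $(\min n_i,\min m_i)$.

Let $\lambda^{n,m}$ be the diagram obtained from $\lambda$ by deleting the first $n$ rows and the first $m$ columns. Then $\lambda\subset\langle n,m,\kappa\rangle$ if and only if $\lambda^{n,m}\subset\kappa$. Put
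$$
\Lambda_D=\Lambda/I_D=M(\{\lambda:\lambda^{n,m}\subset\kappa\}),\qquad N_D=M(\{\lambda:\lambda^{n,m}=\kappa\}).
$$
The algebra $\Lambda_D$ has a finite filtration whose quotients are the modules $N_{\langle n,m,\nu\rangle}$ with $\nu\subset\kappa$.

If $\kappa=\emptyset$, then $N_D=\Lambda_{n,m,\theta}$. If $\kappa\ne\emptyset$, a diagram with $\lambda^{n,m}=\kappa$ is given by arbitrary sequences
$$
\lambda_1\ge\dots\ge\lambda_n\ge m+\kappa_1,\qquad\lambda'_1\ge\dots\ge\lambda'_m\ge n+\kappa'_1 .
$$
So the Poincar\'e series of $N_D$ is
\begin{equation}\label{hD}
h_D(t)=h_{n,m}(t)\quad(\kappa=\emptyset),\qquad
h_D(t)=\frac{t^{\,nm+n\kappa_1+m\kappa_1'+|\kappa|}}{(t)_n(t)_m}\quad(\kappa\neq\emptyset).
\end{equation}

The key observation is that the frozen part $\kappa$ can be removed by rescaling the Jack basis.

\smallskip

{\bf Lemma 3.} {\it Let $D=\langle n,m,\kappa\rangle$ with $\kappa\neq\emptyset$. Up to a shift of degree by $|\kappa|$, the $\Lambda$-module $N_D$ is isomorphic to the ideal
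$$
J=M(\{\lambda\in H_{n,m}:\ \lambda_n\ge m+\kappa_1,\ \lambda'_m\ge n+\kappa'_1\})\subset\Lambda_{n,m,\theta}.
$$
The first inequality is omitted if $n=0$, and the second if $m=0$.}

{\bf Proof.} For $\lambda$ with $\lambda^{n,m}=\kappa$, let $\bar\lambda$ be $\lambda$ with the translated copy of $\kappa$ removed. The map $\lambda\mapsto\bar\lambda$ is a bijection between the index sets of $N_D$ and $J$. It preserves inclusions and skew diagrams.

Let $\lambda/\mu=\bar\lambda/\bar\mu$ be a vertical strip. Each of its boxes $(i,j)$ satisfies either $i\le n$, $j>m+\kappa_1$, or $j\le m$, $i>n+\kappa_1'$. So the products (\ref{pieri}) for $\psi_{\lambda/\mu}$ and $\psi_{\bar\lambda/\bar\mu}$ run over the same boxes $s$. Removing $\kappa$ does not change the column of any such $s$. It changes the row of $s$ only when $s$ lies in the rectangle
$$
G=\{(i,j):\ n<i\le n+\kappa'_1,\ j\le m\}.
$$
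The rows of $G$ do not meet the strip. Hence a box $s\in G$ occurs in the products if its column meets the strip. Otherwise $b_\lambda(s)=b_\mu(s)$ and $b_{\bar\lambda}(s)=b_{\bar\mu}(s)$. Therefore
$$
\psi_{\lambda/\mu}=\psi_{\bar\lambda/\bar\mu}\,\frac{g(\lambda)}{g(\mu)},\qquad g(\lambda)=\prod_{s\in G}\frac{b_\lambda(s)}{b_{\bar\lambda}(s)} .
$$
This says that the bijective linear map $P_\lambda\mapsto g(\lambda)^{-1}P_{\bar\lambda}$ commutes with all the $e_r$, and these generate $\Lambda$. $\square$

\smallskip

{\bf Theorem 2.} {\it For every thick hook $D=\langle n,m,\kappa\rangle$ both $N_D$ and $\Lambda_D$ are CM of dimension $n+m$. The ideal $I_D$ is $\fp_{n,m}$-primary, and its multiplicity along $\fp_{n,m}$ is the number of diagrams $\nu\subset\kappa$.}

{\bf Proof.} By Lemma 3 each quotient in the filtration of $\Lambda_D$ is isomorphic to a nonzero ideal of the domain $\Lambda/\fp_{n,m}$. This gives the second assertion.

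We prove the first by induction on $d=n+m$. For a given $d$ it is enough to treat the modules $N_D$, since they are the quotients in the filtration of $\Lambda_D$. If $d=0$, then $N_D$ is one-dimensional. If $\kappa=\emptyset$, we apply Theorem 1.

Let $d\geq1$ and $\kappa\neq\emptyset$, and let $J$ be as in Lemma 3. The basis of $\Lambda_{n,m,\theta}/J$ is indexed by the diagrams contained in at least one of the thick hooks
$$
U=\langle n-1,\,m,\,(\kappa_1-1)\rangle,\qquad V=\langle n,\,m-1,\,(1^{\kappa_1'-1})\rangle .
$$
Here $U$ is absent if $n=0$ and $V$ is absent if $m=0$. If only one of them is present, $\Lambda_{n,m,\theta}/J$ is CM of dimension $d-1$ by induction. If both are present, there is an exact sequence
$$
0\to\Lambda_{n,m,\theta}/J\to\Lambda_U\oplus\Lambda_V\to\Lambda_{U\cap V}\to0 .
$$
By induction its last two terms are CM of dimensions $d-1$ and $d-2$. So again $\Lambda_{n,m,\theta}/J$ is CM of dimension $d-1$. The exact sequence
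$$
H^{i-1}(\Lambda_{n,m,\theta}/J)\to H^i(J)\to H^i(\Lambda_{n,m,\theta})
$$
and Theorem 1 now show that $H^i(J)=0$ for $i\neq d$. $\square$

\smallskip

{\bf Corollary 1.} {\it Let $\Omega$ be generated by two rectangles of sizes $(n+1)\times(m+k+1)$ and $(n+l+1)\times(m+1)$, where $k,l\ge1$. Then $\Lambda_\Omega$ is Cohen-Macaulay of dimension $n+m$, and $I_\Omega$ is $\fp_{n,m}$-primary of multiplicity $\binom{k+l}{k}$.}

Indeed, $I_\Omega=I_D$ for $D=\langle n,m,(k^l)\rangle$. The ideal $\fp_{n,m}$ corresponds to the intersection of the two rectangles, so this contains the conjecture in section 7 of \cite{SV2}.

\section{Local cohomology for a general filter}

Fix a filter $\Omega$. Call a thick hook {\it free} if it contains no diagram from $\Omega$. For $D$ of type $(n,m)$, let $D^{\rightarrow}$ be the union of $D$ with the whole of row $n+1$, and let $D^{\downarrow}$ be its union with the whole of column $m+1$.

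\smallskip

{\bf Definition.} A thick hook $D$ is an {\it end} of $\Omega$ if $D$ is free but neither $D^\rightarrow$ nor $D^\downarrow$ is free. It is a {\it fork} of $\Omega$ if $D^\rightarrow$ and $D^\downarrow$ are free but $D^\rightarrow\cup D^\downarrow$ is not.

\smallskip

{\bf Lemma 4.} {\it There are finitely many maximal free thick hooks $D_1,\dots,D_r$, and every free thick hook lies in one of them. The number of ends and forks is finite.}

{\bf Proof.} By (B) the filter has finitely many minimal elements. Choose one box in each of them and remove from $\mathbb N^2$ the quadrants with vertices at the chosen boxes. The result is a free thick hook. Every free thick hook misses some box of each minimal element, so it lies in one of these finitely many sets. This proves the first claim.

Let $D_i$ have type $(n_i,m_i)$. If $D\subset D_i$ has type $(n,m)$, then $n_i\ge n$ and $m_i\ge m$. Moreover
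\begin{equation}\label{types}
D^\rightarrow\subset D_i\iff n_i>n,\qquad D^\downarrow\subset D_i\iff m_i>m .
\end{equation}
So an end lies in some $D_i$ of its own type, and a fork lies in some $D_i\cap D_j$ of its own type. A thick hook contains only finitely many thick hooks of the same type. $\square$

\smallskip

{\bf Theorem 3.} {\it Let $\theta\notin\mathbb Q$ and let $\Omega$ be any filter. The graded module $H^i(\Lambda_\Omega)$ has a finite filtration whose quotients, each occurring once, are
\begin{itemize}
\item $H^i(N_D)$ for the ends $D$ with $d(D)=i$,
\item $H^{i-1}(N_D)$ for the forks $D$ with $d(D)=i-1$.
\end{itemize}
In particular, with the rational functions (\ref{hD}) expanded in powers of $t^{-1}$,}
$$
(-1)^i\,h(H^i(\Lambda_\Omega),t)=\sum_{\substack{D\ \mathrm{end}\\ d(D)=i}}h_D(t)\ -\sum_{\substack{D\ \mathrm{fork}\\ d(D)=i-1}}h_D(t).
$$

The proof uses a Mayer-Vietoris spectral sequence, a familiar source of formulas of Hochster type (see \cite{ABZ}). In our case its second page has only two columns.

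\smallskip

{\bf Proof.} For a nonempty $I\subset\{1,\dots,r\}$ put $D_I=\bigcap_{i\in I}D_i$. Consider the complex of $\Lambda_\Omega$-modules
$$
\mathcal C^p=\bigoplus_{|I|=p+1}\Lambda_{D_I},
$$
whose differential is the usual alternating sum of the projections. As a complex of vector spaces it is a direct sum over the diagrams $\lambda$. The summand of $\lambda$ is the cochain complex of the simplex with vertex set $\{i:\lambda\subset D_i\}$, and this set is nonempty exactly when $\lambda\notin\Omega$. So $\mathcal C$ is a resolution of $\Lambda_\Omega$, and there is a spectral sequence
$$
E_1^{p,q}=H^q(\mathcal C^p)\ \Longrightarrow\ H^{p+q}(\Lambda_\Omega).
$$

By Theorem 2 only the sets $I$ with $d(D_I)=q$ contribute to row $q$. If $I\subset I'$ and $d(D_I)=d(D_{I'})$, then $D_I$ and $D_{I'}$ have the same type. Let $\mathcal C_{n,m}$ be the subquotient complex of $\mathcal C$ formed by the summands for which $D_I$ has type $(n,m)$. Then row $q$ of $E_1$ is obtained by applying $H^q$ term by term to $\bigoplus_{n+m=q}\mathcal C_{n,m}$.

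Fix $(n,m)$ with $n+m=q$. For $D=\langle n,m,\kappa\rangle$ put
$$
\Sigma=\{i:D\subset D_i\},\qquad\Sigma^\rightarrow=\{i:D^\rightarrow\subset D_i\},\qquad\Sigma^\downarrow=\{i:D^\downarrow\subset D_i\}.
$$
Regard $\Sigma$ as a simplex with two faces $\Sigma^\rightarrow$ and $\Sigma^\downarrow$. Let $\Delta_D$ be the cochain complex of $\Sigma$ relative to the union of these two faces. By (\ref{types}), $D_I$ contains $D$ and has type $(n,m)$ if and only if $I\subset\Sigma$, $I\not\subset\Sigma^\rightarrow$ and $I\not\subset\Sigma^\downarrow$. These sets $I$ are precisely the basis of $\Delta_D$.

Grouping the basis elements $P_\lambda$ by the value of $\lambda^{n,m}$, we obtain an isomorphism of complexes of vector spaces
\begin{equation}\label{split}
\mathcal C_{n,m}\cong\bigoplus_{D\ \text{of type}\ (n,m)}N_D\otimes\Delta_D ,
\end{equation}
with finitely many nonzero terms. The spans of the $P_\lambda$ with $|\lambda^{n,m}|\ge k$ form a filtration of $\mathcal C_{n,m}$ by subcomplexes of $\Lambda$-modules. The right-hand side of (\ref{split}) is its associated graded complex.

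Since the filtration splits over $\C$, the cocycles, coboundaries and cohomology of $\mathcal C_{n,m}$ inherit filtrations by submodules. Their quotients are the tensor products of the $N_D$ with the cocycles, coboundaries and cohomology of $\Delta_D$. By Theorem 2 all these modules are CM of dimension $q$. So the functor $H^q$ commutes with taking the cohomology of $\mathcal C_{n,m}$. It follows that $E_2^{p,q}$ has a filtration with quotients
$$
H^q(N_D)\otimes H^p(\Delta_D),\qquad d(D)=q,
$$
where $H^p(\Delta_D)$ denotes ordinary cohomology.

It remains to compute $H^p(\Delta_D)$. If $\Sigma$ is empty, then $D$ is not free and $\Delta_D=0$. Otherwise there are three cases.
\begin{enumerate}
\item[1)] Both faces are empty. This means that $D$ is an end. The cohomology is $\C$ in degree $0$.
\item[2)] The faces are nonempty and disjoint. This means that $D$ is a fork. Their union has two contractible components, so the cohomology is $\C$ in degree $1$.
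\item[3)] Exactly one face is nonempty, or the two faces meet. Their union is then contractible, and $\Delta_D$ is acyclic.
\end{enumerate}
Thus $E_2^{p,q}=0$ for $p\ge2$, and all the higher differentials vanish. The exact sequence
$$
0\to E_2^{1,i-1}\to H^i(\Lambda_\Omega)\to E_2^{0,i}\to0
$$
gives the required filtration. The formula for the series follows from the last paragraph of section 2. $\square$

\section{Depth and the Cohen-Macaulay property}

{\bf Theorem 4.} {\it Let $\theta\notin\mathbb Q$ and let $\Omega$ be any filter.
\begin{enumerate}
\item[(i)] The associated primes of $I_\Omega$ are the ideals $\fp_{n,m}$, where $(n,m)$ runs over the types of the ends. In particular $d=\dim\Lambda_\Omega$ is the largest dimension of an end.
\item[(ii)] The depth of $\Lambda_\Omega$ is the least of the numbers $d(D)$ over the ends and $d(D)+1$ over the forks.
\item[(iii)] The following are equivalent:
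\begin{enumerate}
\item[(a)] $\Lambda_\Omega$ is Cohen-Macaulay;
\item[(b)] $\Lambda_\Omega$ satisfies Serre's condition $S_2$;
\item[(c)] all the ends have dimension $d$ and all the forks have dimension $d-1$.
\end{enumerate}
\end{enumerate}}

{\bf Proof.} (i) We have $I_\Omega=I_{D_1}\cap\dots\cap I_{D_r}$, and these ideals are primary by Theorem 2. None of them can be omitted, since a large enough finite diagram inside $D_i$ lies in no other $D_j$. So the associated primes correspond to the types of the $D_i$. Each $D_i$ is an end, and each end has the type of some $D_i$.

(ii) This follows from Theorem 3, because $H^{d(D)}(N_D)\neq0$.

(iii) By (ii), (c) implies (a), and clearly (a) implies (b). Assume (b). Then $\Lambda_\Omega$ has no embedded primes, and it is equidimensional by Hartshorne's connectedness theorem \cite{Ha}. By (i) all the ends have dimension $d$.

Let $D$ be a fork of type $(n,m)$ and put $e=n+m$. Then $e\le d-1$, because $D^\rightarrow$ is free. Present $\Lambda_\Omega$ as a quotient of a polynomial algebra $T$ in $N$ variables. By Theorem 3 and local duality, $\operatorname{Ext}_T^{N-e-1}(\Lambda_\Omega,T)$ has the subquotient $\operatorname{Ext}_T^{N-e}(N_D,T)$. The latter does not vanish at $\fp_{n,m}$, which is the minimal prime of $N_D$ and has height $N-e$ in $T$.

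By the Auslander-Buchsbaum formula the localisation of $\Lambda_\Omega$ at $\fp_{n,m}$ has depth at most $1$. Its dimension is $d-e$, so the condition $S_2$ gives $e=d-1$. $\square$

\smallskip

For the reduced algebras studied in \cite[Theorem 9]{SV2} the answer is very simple.

\smallskip

{\bf Corollary 2.} {\it Let $\Omega$ be generated by one non-rectangular diagram $\lambda$, having $a$ rows of maximal length and $b$ columns of maximal length. Then
$$
\depth\Lambda_\Omega=a+b-1 .
$$
This algebra is Cohen-Macaulay if and only if $\lambda$ is a rectangle with its corner box removed.}

{\bf Proof.} Let $(n_i+1,m_i+1)$, $1\le i\le k$, be the removable boxes of $\lambda$, where $k\ge2$, $n_1<\dots<n_k$ and $m_1>\dots>m_k$. The maximal free thick hooks are $D_i=\langle n_i,m_i,\emptyset\rangle$, and they are the only ends.

By the proof of Lemma 4 every fork has type $(n_i,m_j)$ with $i<j$. Conversely, for $i<l<j$ the intersection $D_i\cap D_j$ contains the box $(n_l+1,m_l+1)$, so it does not lie in $D_l$. By (\ref{types}) it is therefore a fork.

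Since $n_i+m_i\ge n_1+m_k+k-1$, the depth is $n_1+m_k+1=a+b-1$. It equals the dimension $\max(n_i+m_i)$ exactly when $k=2$, $n_2=n_1+1$ and $m_1=m_2+1$. $\square$

\smallskip

{\bf Example.} The staircase $\lambda=(k,k-1,\dots,1)$ gives $k$ generalised discriminants of dimension $k-1$, each meeting the next in codimension one. Nevertheless their union has depth $1$.

For $k=3$ the only fork of dimension $0$ is the square $(2,2)$, so $H^1(\Lambda_\Omega)$ is one-dimensional and lies in degree $4$. Accordingly the Poincar\'e series
$$
\frac{1+t^3+t^4+t^5+t^6-t^7}{(1-t)(1-t^2)}
$$
has a negative term in the numerator. Now double the middle component, replacing $\langle1,1,\emptyset\rangle$ by $\langle1,1,(1)\rangle$. This fork disappears, and the union becomes Cohen-Macaulay.

\section{Equations of the generalised discriminants}

Let $n,m\ge1$, let $\pi$ be the rectangle $(n+1)\times(m+1)$ and put $s=|\pi|$. For $r\ge s$ let $\pi^{(r)}$ be the diagram of weight $r$ obtained by lengthening the first column of $\pi$. By Lemma 1 the equations $P_{\pi^{(r)}}=0$ express $p_s,p_{s+1},\dots$ successively through the lower power sums. This defines a homomorphism
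$$
\rho:\Lambda\to T=\C[p_1,\dots,p_{s-1}].
$$
Its kernel lies in $\fp_{n,m}$, so $\Lambda_{n,m,\theta}=T/\rho(\fp_{n,m})$.

\smallskip

{\bf Theorem 5.} {\it For $\theta\notin\mathbb Q$ the ideal of the generalised discriminant in $\C^{\,nm+n+m}$ is generated by the polynomials $\rho(P_\lambda)$, where $\lambda$ has exactly $m+1$ columns, all longer than $n$, and}
$$
|\lambda|\le3nm+n+m+\min(n,m).
$$

{\bf Proof.} Suppose that $\lambda\supset\pi$ has more than $m+1$ columns. Remove its last column, of length $r$, to get $\mu\supset\pi$. By (\ref{pieri}), $e_rP_\mu$ is a combination of $P_\lambda$, with nonzero coefficient, and of $P_\nu$ with $\nu\supset\pi$ lower than $\lambda$ in the dominance order. By induction $\fp_{n,m}$ is generated by the $P_\lambda$ with $\lambda\supset\pi$ having exactly $m+1$ columns. It remains to bound the degrees of the minimal generators of $\rho(\fp_{n,m})$.

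By Theorem 1 the sequence $p_1,\dots,p_{n+m}$ is regular on both $T$ and $\Lambda_{n,m,\theta}$. Let $\bar T$ and $\bar R$ be the corresponding quotients. Then
$$
\operatorname{Tor}_1^T(\Lambda_{n,m,\theta},\C)=\operatorname{Tor}_1^{\bar T}(\bar R,\C),\qquad h(\bar R,t)=(t)_{n+m}\,h_{n,m}(t).
$$
Since $h_{n,m}=h_{m,n}$, we may assume $m\le n$ when computing the degree of this polynomial. The term $i=m$ in (\ref{hnm}) then has the strictly largest degree, equal to $-\binom{n-m+1}{2}$. So $\bar R$ vanishes above degree
$$
\binom{n+m+1}{2}-\binom{n-m+1}{2}=2nm+\min(n,m).
$$
The variables of $\bar T$ have degrees at most $nm+n+m$. Computing $\operatorname{Tor}_1^{\bar T}(\bar R,\C)$ with the Koszul complex on these variables gives the bound. $\square$

\smallskip

{\bf Remark 2.} For $m=1$ the bound is attained. In this case $h(\bar R,t)=1+t^{n+2}+\dots+t^{2n+1}$. So the maximal ideal of $\bar R$ has square zero, and $p_{2n+1}^2$ is a minimal relation, of degree $4n+2$. For $n=m=1$ the only equation is $\rho(P_{(2,2,2)})=0$.

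\section{Open questions}

The main restriction in Theorems 2--5 is the irrationality of $\theta$. As $\theta$ tends to a negative rational number, each $I_\Omega$ has a limit which is again an invariant ideal. Some of the factors in Lemma 3 then vanish or become infinite. We do not know when the formula of Theorem 3 survives in the limit, or what replaces it when it fails.

For negative rational $\theta$, Theorem 1 gives the degrees of a basis of $\Lambda_{n,m,\theta}$ over $\C[p_1,\dots,p_{n+m}]$. It does not give a minimal set of generators of this algebra.

For irrational $\theta$ it remains to select a minimal system among the equations of Theorem 5, and to decide which of the Cohen-Macaulay algebras $\Lambda_\Omega$ are Gorenstein.

\begin{thebibliography}{99}

\bibitem{ABZ} J. \`Alvarez Montaner, A.F. Boix, S. Zarzuela, {\it On some local cohomology spectral sequences.} arXiv:1802.02025.

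\bibitem{BCES} A. Brookner, D. Corwin, P. Etingof, S.V Sam, {\it On Cohen-Macaulayness of $S_n$-invariant subspace arrangements.} arXiv:1410.5096.

\bibitem{BH} W. Bruns, J. Herzog, {\it Cohen-Macaulay rings.} Revised edition, Cambridge Univ. Press, 1998.

\bibitem{DEP} C. De Concini, D. Eisenbud, C. Procesi, {\it Young diagrams and determinantal varieties.} Invent. Math. {\bf 56} (1980), 129--165.

\bibitem{EGL} P. Etingof, E. Gorsky, I. Losev, {\it Representations of rational Cherednik algebras with minimal support and torus knots.} Adv. Math. {\bf 277} (2015), 124--180.

\bibitem{ER} P. Etingof, E. Rains (with an appendix by M. Feigin), {\it On Cohen-Macaulayness of algebras generated by generalized power sums.} arXiv:1507.07485.

\bibitem{FS} B.L. Feigin, A.V. Stoyanovsky, {\it Quasi-particles models for the representations of Lie algebras and geometry of flag manifold.} arXiv:hep-th/9308079.

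\bibitem{Ha} R. Hartshorne, {\it Complete intersections and connectedness.} Amer. J. Math. {\bf 84} (1962), 497--508.

\bibitem{Ma} I.G. Macdonald, {\it Symmetric functions and Hall polynomials.} 2nd edition, Oxford Univ. Press, 1995.

\bibitem{R1} C. Raicu, {\it Regularity and cohomology of determinantal thickenings.} arXiv:1611.00415.

\bibitem{R2} C. Raicu, {\it Regularity of $S_n$-invariant monomial ideals.} arXiv:1909.04650.

\bibitem{RSWY} C. Raicu, S.V Sam, J. Weyman, F. Yang, {\it Powers of binary forms and derived Hermite reciprocity.} arXiv:2602.15175.

\bibitem{SV1} A.N. Sergeev, A.P. Veselov, {\it Deformed quantum Calogero-Moser problems and Lie superalgebras.} Comm. Math. Phys. {\bf 245} (2004), 249--278.

\bibitem{SV2} A.N. Sergeev, A.P. Veselov, {\it Generalised discriminants, deformed quantum Calogero-Moser system and Jack polynomials.} arXiv:math-ph/0307036.

\bibitem{St} R.P. Stanley, {\it Some combinatorial properties of Jack symmetric functions.} Adv. Math. {\bf 77} (1989), 76--115.

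\end{thebibliography}

\end{document}
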